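# Palette sparsification for locally sparse graphs with leading constant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ have $n$ vertices, maximum degree $\Delta$, and at most $k$ edges in each neighborhood. We show that random lists of size $s\ge C\sqrt{\log n}$ from a palette of $(1+o(1))\Delta/\log\min\{s,\Delta^2/k\}$ colors suffice to color $G$ with high probability. The palette size is within a factor $2+o(1)$ of optimal. The result holds for correspondence covers with bounded color-degree, and we prove the Cambie–Kang conjecture on the way. For an ordinary palette and small $k$ we also reduce the term $\sqrt{\log n}$. For triangle-free graphs it becomes $(\log n)^{1/3}\log\log n$, and the exponent $1/3$ is optimal.

## 1. Introduction

Logarithms are natural. A *cover* is a finite graph $H$ whose vertices, called *colors*, are partitioned into *lists* $L(v)$, $v\in V$. Each color has no neighbor in its own list and at most one neighbor in any other list. We write $n=|V|$. A *coloring* is an independent set containing one color from each list.

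The cover is *$(d,f)$-sparse* if each color has degree at most $d$ and lies in at most $d^2/f$ triangles. We allow $f=\infty$. The property is preserved when $d$ increases or $f$ decreases.

A graph $G$ is *$k$-locally sparse* if each neighborhood spans at most $k$ edges. Proper $q$-colorings of $G$ are the colorings of the cover consisting of $q$ disjoint copies of $G$. If $G$ has maximum degree at most $\Delta$, this cover is $(\Delta,\Delta^2/k)$-sparse.

An *$s$-sample* consists of independent uniformly random $s$-subsets $S(v)\subseteq L(v)$. It *fails* if it contains no coloring.

### Previous results

Fix $\alpha\in(0,1)$ and let $s\ge\Delta^\alpha+C\sqrt{\log n}$. An $s$-sample was known to succeed with high probability for the following palette sizes $q$.

| Graphs | $q$ | Source |
|---|---|---|
| triangle-free | $9\Delta/\log\Delta^\alpha$ | Alon–Assadi [1] |
| $K_{1,t,t}$-free | $(4+o(1))\Delta/\log\Delta^\alpha$ | Anderson–Bernshteyn–Dhawan [4] |
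| $k$-locally sparse, $1\le k\le\Delta^{2\alpha\gamma}$, $\gamma<1$ | $(4+4\gamma+o(1))\Delta/\log(\Delta^\alpha/\sqrt k)$ | Dhawan [11] |
| girth at least five | $(1+o(1))\Delta/\log\Delta^\alpha$ | Dhawan–Methuku–Vo [12] |

Dhawan's theorem also holds for covers. To my knowledge it is the best previous result for locally sparse graphs.

Without sampling, the constant $1$ is known in terms of the degree of the *underlying graph*. This is due to Molloy [19] and Bernshteyn [6] for triangle-free graphs; see Hurley–Pirot [13] for locally sparse graphs, and [9, 10, 20] for recent work on other forbidden subgraphs. These results do not apply directly to sampled lists, where one needs bounds in terms of the degree of the *cover*. In that setting the constant $1$ was known for bipartite underlying graphs [8] and for $K_{t,t}$-free covers [3]. Cambie and Kang [8] conjectured it for triangle-free graphs, where the best constant was $4$ [4].

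### New results

**Theorem 1.** For every $\varepsilon\in(0,1]$ there are $f_0,c_\varepsilon>0$ with the following property. Let $H$ be a $(d,f)$-sparse cover with lists of size $q$. Suppose that $s\le q$, $\min\{s,f\}\ge f_0$, and
$$q\ge\frac{(1+\varepsilon)d}{\log\min\{s,f\}}.$$
Then an $s$-sample fails with probability at most $n\exp(-c_\varepsilon s^2)$.

Thus $s\ge C_\varepsilon\sqrt{\log n}$ gives failure probability at most $1/n$. Longer lists are handled by first passing to random $q$-subsets.

Wherever Dhawan's theorem applies, Theorem 1 reduces the palette by an asymptotic factor of at least $4(1+\gamma)$. For example, when $\alpha=1/2$ and $k=\Delta^{1/2}$, it replaces $(24+o(1))\Delta/\log\Delta$ by $(2+o(1))\Delta/\log\Delta$, and the new bound holds up to $k=\Delta^{3/2}$.

Theorem 1 also gives $q=O(\Delta/\log\min\{s,\Delta^2/k\})$ for all $1\le k\le\binom\Delta2$. (If $\Delta^2/k<f_0$, take $d=\sqrt{f_0}\,\Delta$ and $f=f_0$.) This answers Question 1 of [11].

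**Theorem 2.** For every $\varepsilon\in(0,1]$, if $\min\{d,f\}$ is large enough, then every $(d,f)$-sparse cover with lists of size at least $(1+\varepsilon)d/\log\min\{d,f\}$ has a coloring.

The case $f=\infty$ proves the Cambie–Kang conjecture. Only the cover needs to be triangle-free.

**Theorem 3.** In Theorem 1, suppose that $H$ is the cover of a $k$-locally sparse graph with palette $[q]$. Then, for a suitable $c_\varepsilon>0$, the failure probability is also at most
$$n\exp\left(-\frac{c_\varepsilon s^4}{(s+k)\log^3s}\right).$$

So for $n\ge16$ the requirement $s\ge C_\varepsilon\sqrt{\log n}$ can be replaced by
$$s\ge C_\varepsilon\big((\log n)^{1/3}+(k\log n)^{1/4}\big)\log\log n .$$

**Proposition 4 (lower bounds).** Let $s\le q$, $k\ge0$ and $f=\Delta^2/k$. Consider $k$-locally sparse graphs of maximum degree at most $\Delta$, with palette $[q]$.

(a) If $\min\{s,f\}$ is large in terms of $\varepsilon$ and $q\le(1-\varepsilon)\Delta/(2\log\min\{s,f\})$, then on some such graph an $s$-sample fails with probability at least $1/2$.

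(b) There is an absolute constant $C$ such that, if $s\ge C$ and $\Delta\ge Cs\log s$, then an $s$-sample fails with probability at least $1/2$ on some such graph with
$$\log n\le \frac{Cs^4\log^3q}{s+\min\{k,s^2\}}.$$

For $s=\Delta^\alpha$ and $q\le\Delta$, Theorems 1 and 3 therefore give the largest admissible $\log n$ up to a power of $\log\Delta$. The factor $2$ in the palette size remains open, as it does in Molloy's theorem.

### Method and credit

Section 3 gives a weighted nibble with one invariant per list. It combines Johansson's reweighting [14] with Shearer's convexity argument [22], in the weighted form of Martinsson and Steiner [17]. To pass from independent sets to colorings, we give each vertex its own budget and force it to be colored when the budget runs out.

Section 4 thins the lists in the spirit of [2], using an induction in the style of Rosenfeld [21]. Section 5 couples the true sample with a well-behaved one, using sequential coupling as in Marton [18] and the Poisson representation of Li and El Gamal [16]. Section 6 handles the discrepancies by a component argument in the style of Beck [5].

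## 2. Two standard tail bounds

**(A)** Let $W_1,W_2,\ldots\in[0,a]$ be a finite adapted sequence with $\sum_i\mathbb E[W_i\mid\text{past}]\le M$ always. Then
$$\Pr\Big[\sum_i W_i>2M+at\Big]\le e^{-t}.$$

Indeed, $e^w\le1+2w$ on $[0,1]$, so $\exp\big(\sum_{i\le j}(W_i-2\mathbb E[W_i\mid\text{past}])/a\big)$ is a supermartingale.

**(B)** Let $\Phi$ be a function of independent variables $\xi_u$, each having a distinguished value $*$ in its domain. Suppose that changing $\xi_u$ from $*$ to $z$ always changes $\Phi$ by at most $a_u(z)\le a$, where $a_u(*)=0$. Suppose also that $\sum_u\mathbb E a_u(\xi_u)\le M$. Then for $0<t\le1/a$,
$$\Pr[\Phi<\mathbb E\Phi-\ell]\le\exp(t^2aM-t\ell).$$

Indeed, given the past, each Doob increment has the form $W-\mathbb EW$ with $|W|\le a_u(\xi_u)$. Since $e^w\le1+w+w^2$ for $|w|\le1$, we have $\mathbb Ee^{-t(W-\mathbb EW)}\le\exp(t^2a\,\mathbb Ea_u(\xi_u))$. Multiply these bounds and apply Markov's inequality.

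## 3. Covers with few edges in triangles

For a color $c$, let $N_1(c)$ be the set of neighbors $b$ such that the edge $bc$ lies in no triangle. Let $N_2(c)=N(c)\setminus N_1(c)$.

**Proposition 5.** Fix $\delta\in(0,1)$, let $d$ be large, and put $\lambda=\log d$. Suppose that $|N_1(c)|+\lambda|N_2(c)|\le d$ for all colors $c$, and that all lists have size at least $(1+3\delta)d/\lambda$. Then the cover has a coloring.

*Proof.* Trim the lists to size $\lceil(1+3\delta)d/\lambda\rceil\le d$. Call two vertices of $V$ adjacent if some edge joins their lists. Each vertex has at most $d^2$ neighbors. Put
$$K=\lambda^2,\qquad J=\lceil\lambda^2\rceil,\qquad\eta=J^{-6},\qquad\kappa=e^{-\sqrt\lambda},\qquad g(z)=\max\{1/z-1/K,\,0\}.$$
Asymptotic notation refers to $d\to\infty$. Note that $\kappa$ is smaller than any fixed power of $1/\lambda$. On $[1,\infty)$ the function $g$ is convex, nonincreasing and $1$-Lipschitz, and $zg(z)\le1$.

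**The invariant.** A *state* consists of:

- a set $U\subseteq V$ and a coloring of the lists outside $U$;
- for $v\in U$, a set $C(v)\subseteq L(v)$ of *live* colors, none adjacent to a color already chosen;
- a weight $x(c)\in[1/d,\kappa]$ for each live color;
- for $v\in U$, a budget $r(v)\in(0,1]$ that is an integer multiple of $\eta^2$.

From now on $N,N_1,N_2$ are restricted to live colors. A weight function applied to a set denotes the sum over that set. For $c\in C(v)$ define
$$p(c)=\frac{x(c)}{r(v)},\qquad D(c)=1+p(N_1(c))+\lambda p(N_2(c)),\qquad h(c)=\log\frac\kappa{x(c)}\in[0,\lambda].$$
The state is *valid* if for all $v\in U$,
$$F(v):=\sum_{c\in C(v)}x(c)h(c)g(D(c))\ \ge\ (1+\delta)r(v)+\delta.\tag{1}$$

Start with $U=V$, all colors live, $x=\lambda/d$ and $r=1$. Then $D\le1+\lambda$ and $h=(1-o(1))\lambda$. Hence $F\ge1+3\delta-o(1)$, and the state is valid.

We show that every valid state with $U\neq\emptyset$ leads to a valid state with smaller $\sum_{v\in U}r(v)$. This sum is a multiple of $\eta^2$, so we eventually reach $U=\emptyset$.

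**One round.** First delete all live colors with $D(c)>K$. They contribute nothing to (1), and deleting them cannot increase any other $D$. So we may assume that $D\le K$ everywhere.

Let $X(v)=x(C(v))$. By (1), $X(v)\ge\delta/\lambda$. Let $y(v)$ be the largest multiple of $\eta^2$ not exceeding $\min\{r(v),\eta X(v)\}$, and put $r'(v)=r(v)-y(v)$. Then $y(v)\ge\eta^2$, and
$$r'(v)>0\quad\Longrightarrow\quad X(v)\le1/\eta\ \text{ and }\ y(v)=(1-o(1))\eta X(v).\tag{2}$$

Independently, each $v\in U$ *wakes* with probability $y(v)/r(v)$. An awake vertex draws $J$ independent colors from $C(v)$ with distribution $\pi_v(c)=x(c)/X(v)$. The first is its *main* draw $\xi_v$, and the others are *spare*. For a sleeping vertex put $\xi_v=*$. For $c\in C(v)$ write $\omega(c)=\Pr[\xi_v=c]$. Then
$$\omega(c)\le\eta p(c)\le\kappa/\eta,\qquad\omega(N(c))\le\eta K,\qquad x(N(c))\le K.\tag{3}$$

Fix an order of $U$. A color in $C(v)$ is *blocked* if it is adjacent to a draw of an earlier vertex. Each awake vertex will take its first unblocked draw. We now define three events for each $v$.

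**(E1) An unblocked draw exists.** Let $\beta(v)$ be the $\pi_v$-mass of the blocked colors. It is at most
$$\sum_{u<v}\ \sum_{z\text{ drawn by }u}\pi_v(N(z)\cap C(v)).$$
The terms for different $u$ are independent and at most $J\kappa\lambda/\delta$. By (3), their total mean is at most $J\eta K$. Put $\beta_0=3J\eta K=O(\lambda^{-8})$.

Let (E1) be the event that $\beta(v)\le\beta_0$ and that $v$, if awake, has an unblocked draw. By (A), it fails with probability at most $e^{-\lambda^2}+\beta_0^J\le2e^{-\lambda^2}$.

The other two events are imposed only when $r'(v)>0$.

**(E2) Spare draws do little damage.** Define
$$Z(v)=\sum_u\mathbf 1[\beta(u)\le\beta_0,\ \xi_u\text{ is a blocked color}]\sum_{z\text{ spare draw of }u}x(N(z)\cap C(v)).$$
The term for $u$ is at most $J\kappa$. Given the choices of the earlier vertices, its mean is at most $\beta_0J\sum_{z\in C(u)}\omega(z)\,x(N(z)\cap C(v))$. These bounds sum to at most $\beta_0J\eta KX(v)=O(\lambda^{-4})\eta X(v)$.

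Let (E2) be the event $Z(v)\le\eta X(v)/\lambda^2$. By (A), it fails with probability at most $e^{-\lambda^2}$.

**(E3) The potential falls slowly.** Let $I_c$ indicate that no main draw is adjacent to $c$. Put
$$\sigma(c)=\prod_{b\in N_1(c)}(1-\omega(b))\ge\tfrac12,\qquad x'(c)=\frac{x(c)}{\sigma(c)},\qquad h'(c)=\max\Big\{\log\frac{\kappa}{x'(c)},0\Big\}.$$
For $b\in C(u)$ let $p'(b)=I_b\,\mathbf 1[\xi_u=*]\,x'(b)/r'(u)$, with $p'(b)=0$ if $r'(u)=0$. Define
$$\widetilde D(c)=1+p'(N_1(c))+\lambda p'(N_2(c)),\qquad\widetilde F(v)=\sum_{c\in C(v)}I_c\,x'(c)h'(c)g(\widetilde D(c)).$$
Let (E3) be the event that $v$ is awake or $\widetilde F(v)\ge F(v)-(1+\delta/2)\eta X(v)$. To bound its failure probability, condition throughout on $\xi_v=*$.

*Expectation.* Fix $c\in C(v)$ and condition also on $I_c=1$. The variables $\xi_u$ remain independent. Each color $z\notin N(c)\cup C(v)$ is a main draw with probability at least $\omega(z)$.

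Let $b\in N(c)\cap C(u)$. The colors of $N_1(b)\setminus\{c\}$ lie in distinct lists other than $L(u)$ and $L(v)$. None of them is adjacent to $c$, by the definition of $N_1$. Hence
$$\Pr[I_b=1,\ \xi_u=*\mid I_c=1]\le\frac{\sigma(b)}{1-\omega(c)}\cdot\frac{r'(u)/r(u)}{1-\omega(b)}.$$
Thus $\mathbb E[p'(b)\mid I_c=1]\le(1+3\kappa/\eta)p(b)$. By Jensen's inequality,
$$\mathbb E[g(\widetilde D(c))\mid I_c=1]\ge g(D(c))-3K\kappa/\eta.\tag{4}$$

The neighbors of $c$ lie in distinct lists, so
$$\Pr[I_c=1]\,x'(c)h'(c)=x(c)h'(c)\prod_{b\in N_2(c)}(1-\omega(b)).$$
This quantity lies in $[0,\lambda x(c)]$. Since $h'(c)\le\lambda$ and $h'(c)\ge h(c)-(1+o(1))\omega(N_1(c))$, it is at least
$$x(c)\big(h'(c)-\lambda\omega(N_2(c))\big)\ge x(c)\big(h(c)-(1+o(1))\eta D(c)\big).$$
Combine this with (4) and $D\,g(D)\le1$, and sum over $c$, to get
$$\mathbb E\widetilde F(v)\ge F(v)-(1+o(1))\eta X(v).\tag{5}$$

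*Concentration.* For $u\ne v$, change $\xi_u$ from $*$ to $z$. This affects $I_c$ only if $c\in N(z)$, and affects $p'(b)$ only if $b\in C(u)\cup N(z)$. Also $x'h'\le2\lambda x$ and $p'\le2x/\eta^2$. So $\widetilde F(v)$ changes by at most
$$a_u(z)=\frac{4\lambda^2}{\eta^2}\sum_{c\in C(v)}x(c)\Big(\mathbf 1[c\in N(z)]+x(N(c)\cap C(u))+x(N(c)\cap N(z))\Big).$$
Each color has at most one neighbor in each list. So the three parts of the sum are at most $\kappa$, $\kappa X(v)$ and $\kappa\, x(N(z))$, respectively. By (2) and (3), $a_u(z)\le\kappa\lambda^{O(1)}$ and
$$\sum_u\mathbb Ea_u(\xi_u)\le\frac{4\lambda^2}{\eta^2}X(v)(\eta K+K+\eta K^2)\le\lambda^{O(1)}.$$
Apply (B) with $t=\kappa^{-1/3}$ and $\ell=\kappa^{1/4}=o(\eta X(v))$. Together with (5), it shows that (E3) fails with probability at most $\exp(o(1)-\kappa^{-1/12})\le e^{-\lambda^2}$.

**The next state.** The three events for $v$ depend only on choices within distance two of $v$. The probability that one of them fails is at most $4e^{-\lambda^2}$, and the dependency degree is $O(d^8)$. By the Lovász Local Lemma, some outcome of positive probability satisfies all the events.

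Give each awake vertex its first unblocked draw. This extends the coloring. The sleeping vertices form the new set $U$, with budgets $r'(v)$. These are positive, since $r'(v)=0$ forces $v$ to wake. Keep a color $c$ of a sleeping vertex, with weight $x'(c)$, if $I_c=1$, $x'(c)\le\kappa$, and no chosen spare draw is adjacent to $c$.

The new value of $D(c)$ is at most $\widetilde D(c)$. Colors with $I_c=0$ or $x'(c)>\kappa$ contribute nothing to $\widetilde F(v)$. Since (E1) holds at every vertex, the colors lost to spare draws contribute at most $2\lambda Z(v)$. By (E2), (E3) and (2), the new potential is at least
$$F(v)-(1+\delta/2+2/\lambda)\eta X(v)\ge F(v)-(1+\delta)y(v)\ge(1+\delta)r'(v)+\delta.$$
So the new state is valid. ∎

## 4. Thinning the lists

Fix $0<\delta\le1/20$ and put $\tau=\delta/10$. Let $H$ be $(d,f)$-sparse, with $f$ finite and lists of size $q$. Let $m$ be an integer, large in terms of $\delta$, such that
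$$m\le\tau q/3,\qquad 1\le d/q\le m.\tag{6}$$
Put $\rho=md/q$ and $k'=100\rho^2/(\delta f)$.

Given a set $Y$ of colors, call $c\in Y$ *heavy* if it lies in more than $k'$ triangles of $H[Y]$. Call $Y$ *regular* if $H[Y]$ has maximum degree at most $(1+\delta)\rho$ and each list contains at most $\delta m$ heavy colors. Subsets of regular sets are regular.

Let $\mathcal I=V\times[m]$. Let $\mu$ be the product measure in which coordinate $(v,j)$ is uniform on $L(v)$. For $I\subseteq\mathcal I$, let $\mathcal G_I$ be the event that the coordinates in $I$ are distinct colors forming a regular set.

**Lemma 6.** For all $i\in I\subseteq\mathcal I$ we have $\mu(\mathcal G_I)\ge(1-\tau)\mu(\mathcal G_{I\setminus\{i\}})$. In particular, $\mu(\mathcal G_{\mathcal I})>0$.

*Proof.* Use induction on $|I|$. Put $I'=I\setminus\{i\}$, condition on $\mathcal G_{I'}$, and let $Y$ be the set of colors in the coordinates $I'$. For every set $W$ of colors,
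$$\Pr[W\subseteq Y]\le\theta^{|W|},\qquad\text{where }\theta=\frac m{(1-\tau)q}.\tag{7}$$
Indeed, there are at most $m^{|W|}$ ways to assign the colors of $W$ to a set $T\subseteq I'$ of coordinates. By induction, each assignment has conditional probability at most
$$q^{-|W|}\mu(\mathcal G_{I'\setminus T})/\mu(\mathcal G_{I'})\le((1-\tau)q)^{-|W|}.$$

For a color $c$, let $E_c$ be the event that at least one of the following holds:

(i) $|N(c)\cap Y|>(1+\delta)\rho-1$;

(ii) the list of $c$ contains at least $\lfloor\delta m\rfloor$ heavy colors of $Y$ other than $c$.

For (i), put $j=\lfloor\delta\rho/4\rfloor$ and count ordered $j$-tuples of distinct colors in $N(c)\cap Y$. By (7) and Markov's inequality, (i) has probability at most
$$\left(\frac{d\theta}{(1+\delta/2)\rho}\right)^j=\big((1-\tau)(1+\delta/2)\big)^{-j}.$$

For (ii), put $j=\lfloor\delta m\rfloor$. Triangles through distinct colors of one list are vertex-disjoint. Apply (7) and Markov's inequality to the product of the triangle counts of $j$ such colors. It follows that (ii) has probability at most
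$$\binom qj\left(\frac{\theta^3d^2}{fk'}\right)^j\le\left(\frac{e\delta m}{100(1-\tau)^3j}\right)^j\le2^{-j}.$$

None of the configurations counted contains $c$. So for some $\zeta=e^{-\Omega_\delta(m)}$ we have both $\Pr[E_c]\le\zeta$ and $\Pr[E_c,\ c\in Y]\le\theta\zeta$.

Now fix the value $z$ of coordinate $i$, which is independent of $Y$. Adding $z$ to $Y$ affects degrees and triangle counts only at $z$ and its neighbors, hence at no more than one color per list. So if $\mathcal G_I$ fails, then $z\in Y$, or $E_z$ holds, or $E_c$ holds for some $c\in N(z)\cap Y$. The probability of this is at most
$$\theta+(1+d\theta)\zeta\le\tau/2+(1+2m^2)\zeta\le\tau.\qquad∎$$

**Proof of Theorem 2.** Replace $f$ by $\min\{d,f\}$. Trim the lists to size $q=\lceil(1+\varepsilon)d/\log f\rceil$, and increase $d$ so that $d/q=(\log f)/(1+\varepsilon)$. Take $\delta=\varepsilon/20$ and $m=\lfloor f/\log^4f\rfloor$. Then (6) holds for large $f$.

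Lemma 6 gives a regular set with $m$ colors in each list. Delete its heavy colors. In the resulting cover, lists have size at least $(1-\delta)m$, degrees are at most $(1+\delta)\rho$, and $|N_2(c)|\le2k'=O_\delta(\rho/\log^3f)$.

Put $d^*=(1+2\delta)\rho$, so that $\log d^*=(1-o(1))\log f$. Then $|N_1(c)|+(\log d^*)|N_2(c)|\le d^*$ and
$$\frac{(1+3\delta)d^*}{\log d^*}=\frac{(1+3\delta)(1+2\delta)+o(1)}{1+\varepsilon}\,m\le(1-\delta)m.$$
Proposition 5 gives a coloring. ∎

## 5. Coupling with an independent sample

Keep the setting of Section 4. An independent sample need not be regular. We show that a sample larger by a constant factor contains most of a regular set.

**Lemma 7.** For every integer $B\ge1$ there are jointly distributed colors $Y_i$ and $X_{i,1},\dots,X_{i,B}$, for $i\in\mathcal I$, with the following properties.

1. All the $X_{i,l}$ are independent, each uniform on the list belonging to $i$.
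2. The vector $(Y_i)$ has law $\mu(\,\cdot\mid\mathcal G_{\mathcal I})$.
3. Call $i$ *missed* if $Y_i\notin\{X_{i,1},\dots,X_{i,B}\}$. For disjoint $T,T'\subseteq\mathcal I$ and any prescribed values $y_{T'}$,
$$\Pr[\text{all }i\in T\text{ are missed},\ Y_{T'}=y_{T'}]\le B^{-|T|}q^{-|T'|}(1-\tau)^{-|T|-|T'|}.\tag{8}$$

*Proof.* First consider one list and any distribution $P$ on it. Put $R(y)=qP(y)$. Give each color an independent Poisson clock of rate $1/q$. Let $X_1,X_2,\ldots$ be the colors of the successive rings. They are independent and uniform.

Let $t_y$ be the time of the first ring of $y$. Let $Y$ minimize $t_y/R(y)$, and let $M$ be the minimum. The variables $t_y/R(y)$ are independent exponentials of rates $P(y)$. So $Y$ has law $P$, and $M$ is independent of $Y$ with mean $1$.

Given $Y=y$ and $M$, the other clocks are conditioned only to be silent on initial intervals. Hence the expected number of rings before time $t_y=MR(y)$ is at most $MR(y)$. Averaging over $M$ and applying Markov's inequality gives
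$$\Pr[Y=y,\ y\notin\{X_1,\dots,X_B\}]\le P(y)R(y)/B.\tag{9}$$

Now let $P=\mu(\,\cdot\mid\mathcal G_{\mathcal I})$ and order $\mathcal I$. Apply this construction to each coordinate in turn, with fresh clocks and the distribution $P(y_i\mid y_{<i})$. After histories of probability zero, define this distribution to be uniform. Properties 1 and 2 follow.

Put $I=\mathcal I\setminus(T\cup T')$. By (9) and the inclusion $\mathcal G_{\mathcal I}\subseteq\mathcal G_I$, every vector $y$ satisfies
$$\Pr[(Y_i)=y,\ \text{all }i\in T\text{ are missed}]\le\frac{q^{-|\mathcal I|}\,\mathbf 1[y\in\mathcal G_I]}{\mu(\mathcal G_{\mathcal I})}\prod_{i\in T}\frac{qP(y_i\mid y_{<i})}{B}.$$
The indicator does not depend on $y_T$. Sum over the coordinates in $T$ from last to first, so that each conditional probability sums to $1$. Then sum over $y_I$. The result is $B^{-|T|}q^{-|T'|}\mu(\mathcal G_I)/\mu(\mathcal G_{\mathcal I})$, and Lemma 6 gives (8). ∎

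## 6. Proofs of Theorems 1 and 3

Replace $f$ by $\min\{s,f\}$, and increase $d$ so that $d/q=(\log f)/(1+\varepsilon)$. Put $\delta=\varepsilon/20$ and $\tau=\delta/10$. Fix an integer $B\ge3/\tau$ with $B^\delta\ge40$, and let $m=\lfloor s/(B+1)\rfloor$. Then (6) holds if $f_0$ is large.

Apply Lemma 7. Let $Y(v)=\{Y_{(v,j)}:j\in[m]\}$ and $Y=\bigcup_vY(v)$. Independently of everything else, choose a uniform $m$-subset $A(v)\subseteq L(v)$ for each $v$.

The union of $A(v)$ with the colors $X_{(v,j),l}$ has size at most $s$. These unions are independent, and the law of each is invariant under permutations of $L(v)$. Padding them with uniformly random further colors therefore gives an $s$-sample $(S(v))$.

Call $v$ *bad* if more than $\delta m$ of its coordinates are missed, and *good* otherwise.

**Lemma 8.** Suppose the bad vertices can be colored from the sets $A(v)$ so that, for each good $u$, at most $\delta m$ colors of $Y(u)$ are adjacent to chosen colors. Then the sample contains a coloring.

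*Proof.* For each good $u$, delete from $Y(u)$ those colors, the heavy colors, and the colors in missed coordinates. At least $(1-3\delta)m$ colors remain, all in $S(u)$. The remaining cover is $((1+\delta)\rho,\ \delta f/100)$-sparse. Both parameters are $\Omega_\varepsilon(f)$, since $\rho\ge m=\Omega_\varepsilon(s)$. Theorem 2, with $\delta$ in place of $\varepsilon$, applies because
$$\frac{(1+\delta)^2\rho}{\log f-O_\varepsilon(1)}=\frac{(1+\delta)^2+o(1)}{1+\varepsilon}\,m\le(1-3\delta)m.\qquad∎$$

Put $W(v)=A(v)$ for bad $v$ and $W(v)=Y(v)$ for good $v$. Define a graph $\Gamma$ on $V$ by joining $u$ and $v$ if at least one of them is bad and $H$ has an edge between $W(u)$ and $W(v)$. A *cluster* is the set of bad vertices in a component of $\Gamma$.

Choices from the sets $A(v)$ in different clusters never conflict. Each good set $Y(u)$ is affected by at most one cluster. So the hypothesis of Lemma 8 can be checked one cluster at a time.

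**Lemma 9.** For every integer $N\ge1$, the probability that some cluster has at least $N$ vertices is at most $ne^{-mN}$.

*Proof.* The good vertices are independent in $\Gamma$. So such a cluster yields a tree in $\Gamma$ with exactly $N$ bad vertices and fewer than $N$ good ones. There are at most $8^{2N}$ rooted plane trees on at most $2N$ nodes with each node marked good or bad. Fix one of them, with $N$ nodes marked bad.

Assign distinct vertices to the nodes. Consider the event that the vertices marked bad are bad, and that along every tree edge the two sets are joined by an edge of $H$. Here we use $A(v)$ at nodes marked bad and $Y(v)$ at nodes marked good.

There are at most $2^{mN}$ choices for the set $T$ of missed coordinates at the bad nodes, and $|T|>\delta mN$. Apply (8), with $T'$ the set of all coordinates of the good nodes. The event has probability at most
$$2^{mN}B^{-\delta mN}(1-\tau)^{-2mN}\le10^{-mN}$$
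times the probability of the required adjacencies in an independent model. In that model each $Y(v)$ consists of $m$ independent uniform colors, and the sets $A(v)$ are as before.

Sum this last probability over all assignments of vertices to nodes. The root has $n$ choices. A parent's set has at most $md$ neighboring colors, and each color lies in the set of its own vertex with probability at most $m/q$. So each further node contributes a factor of at most $m^2d/q\le m^3$. The total is at most $n(8m^3)^{2N}10^{-mN}\le ne^{-mN}$. ∎

**Proof of Theorem 1.** Take $N=\lfloor\delta m\rfloor$. If all clusters have fewer than $N$ vertices, color them greedily from the $m$-sets $A(v)$. Each chosen color excludes at most one color in any other list. So the greedy coloring succeeds and Lemma 8 applies. By Lemma 9, the failure probability is at most $ne^{-m\lfloor\delta m\rfloor}\le ne^{-c_\varepsilon s^2}$. ∎

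**Proof of Theorem 3.** Let $G$ be the underlying graph. Put
$$t=\Big\lfloor\frac{\delta m}{12\log m}\Big\rfloor,\qquad N=\Big\lceil\frac{t^3}{t+2k}\Big\rceil\le m^2.$$

By (8) with $T=\emptyset$, any $j$ given colors all lie in $Y$ with probability at most $(2m/q)^j$. The set $A(v)$ is independent of $Y$ and has at most $md$ neighbors. So it has at least $m^4$ neighbors in $Y$ with probability at most $(2em^3/m^4)^{m^4}\le e^{-m^4}$.

Together with Lemma 9, this gives the following, except with probability at most $2ne^{-mN}$: every cluster has fewer than $N$ vertices and at most $m^6$ good neighbors in $\Gamma$. Fix such a cluster.

We first partition it into at most $2t$ independent sets of $G$. While some remaining vertex has at least $t$ remaining neighbors, take $t$ of these neighbors. They span at most $k$ edges, so by Turán's theorem they contain an independent set of size at least $t^2/(t+2k)$. Remove that set. This happens at most $t$ times, since the cluster has fewer than $t^3/(t+2k)$ vertices. What remains has maximum degree below $t$ and is $t$-colorable.

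Now assign each palette color independently to one of the $2t$ classes, each with probability $\delta/(4t)$, and leave it unassigned otherwise.

- For a vertex $v$ of the cluster, the probability that no color of $A(v)$ is assigned to its class is at most $e^{-\delta m/(4t)}\le m^{-3}$.
- For a good neighbor $u$, the probability that more than $\delta m$ colors of $Y(u)$ are assigned is at most $e^{-\delta m/6}$, by Chernoff's bound.

Since $m^2m^{-3}+m^6e^{-\delta m/6}<1$, some assignment avoids all these events. Give each vertex $v$ of the cluster a color of $A(v)$ assigned to its class. After doing this for every cluster, Lemma 8 applies. Finally, $2e^{-mN}\le e^{-mN/2}$ and $mN=\Omega_\varepsilon\big(s^4/((s+k)\log^3s)\big)$. ∎

## 7. Proof of Proposition 4

The *$t$-blow-up* of a graph replaces each vertex by $K_t$ and each edge by a complete bipartite graph. It preserves the independence number. If the original graph is triangle-free and the blow-up has maximum degree $\Delta'$, then the blow-up is $2(t-1)\Delta'$-locally sparse.

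**(a)** First suppose $s\le f$. Take $G\sim G(n,(1-\varepsilon/2)\Delta/n)$ with $n\to\infty$, and fix any lists of size $s$. Each of the $s^n$ choices of colors has at least $n^2/(2q)-n/2$ monochromatic pairs. So its number of monochromatic edges is binomial with mean at least $(1+\varepsilon/2)n\log s$. By Chernoff's bound, this number is at most $n$ with probability at most $(2e\,s^{-1-\varepsilon/2}\log s)^n=o(s^{-n})$.

Hence, with probability $1-o(1)$ over $G$ and the sample, every choice from the sample has more than $n$ monochromatic edges. Also, $\Delta$ is large, so the expected number of edges that lie in a triangle or meet a vertex of degree above $\Delta$ is at most $n/2$. With probability at least $1/2$ there are at most $n$ such edges. Deleting them from a suitable $G$ gives the required graph.

Now suppose $f<s$, so that $f\le\Delta/2$. We use the construction of [2]. Put $t=\lfloor\Delta/(2f)\rfloor$ and $\Delta_0=\lfloor\Delta/t\rfloor-1=\Theta(f)$. By [7], there is a triangle-free $\Delta_0$-regular graph with independence ratio at most $(2+o(1))\log\Delta_0/\Delta_0$. Its $t$-blow-up has maximum degree at most $\Delta$ and is $k$-locally sparse. Its chromatic number is at least $(1-o(1))\Delta/(2\log f)>q$.

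**(b)** For a small absolute constant $c_1>0$, put
$$t=1+\Big\lfloor\frac{c_1\min\{k,s^2\}}{s\log s}\Big\rfloor,\qquad a=\lceil s/t\rceil.$$
Kim [15] proved that for all large $n_0$ there is a triangle-free graph on $n_0$ vertices with independence number $O(\sqrt{n_0\log n_0})$. So there is one with $n_0=O(a^2\log a)$ and independence number below $n_0/a$. Its neighborhoods are independent, so its degrees are $O(a\log a)$.

Its $t$-blow-up has $M=O(s^2(\log s)/t)$ vertices, maximum degree $O(s\log s)$, and chromatic number greater than $ta\ge s$. It is $k$-locally sparse if $c_1$ is small enough.

Take $q^{sM}$ disjoint copies. With probability at least $1-1/e$, all sampled lists in some copy equal $[s]$, and then the sample fails. Finally,
$$\log n=O(sM\log q)=O\!\left(\frac{s^4\log^3q}{s+\min\{k,s^2\}}\right).\qquad∎$$

## References

1. N. Alon, S. Assadi, *Palette sparsification beyond (Δ+1) vertex coloring*, arXiv:2006.10456.
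2. N. Alon, M. Krivelevich, B. Sudakov, *Coloring graphs with sparse neighborhoods*, J. Combin. Theory Ser. B 77 (1999).
3. J. Anderson, A. Bernshteyn, A. Dhawan, *Colouring graphs with forbidden bipartite subgraphs*, Combin. Probab. Comput. 32 (2023).
4. J. Anderson, A. Bernshteyn, A. Dhawan, *Coloring graphs with forbidden almost bipartite subgraphs*, Random Structures Algorithms (2025).
5. J. Beck, *An algorithmic approach to the Lovász local lemma. I*, Random Structures Algorithms 2 (1991).
6. A. Bernshteyn, *The Johansson–Molloy theorem for DP-coloring*, Random Structures Algorithms 54 (2019).
7. B. Bollobás, *The independence ratio of regular graphs*, Proc. Amer. Math. Soc. 83 (1981).
8. S. Cambie, R. J. Kang, *Independent transversals in bipartite correspondence-covers*, Canad. Math. Bull. 65 (2022).
9. E. Davies, B. Tan, *Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy*, arXiv:2611.02483.
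10. Z. Deng, Q. Tang, C. Yang, *Colouring graphs with a forbidden three-colourable subgraph*, arXiv:2612.13245.
11. A. Dhawan, *Palette sparsification for graphs with sparse neighborhoods*, arXiv:2408.08256.
12. A. Dhawan, A. Methuku, M.-Q. Vo, *List coloring uncrowded hypergraphs at the shattering threshold*, arXiv:2606.18048.
13. E. Hurley, F. Pirot, *Uniformly random colourings of sparse graphs*, arXiv:2303.15367.
14. A. Johansson, *Asymptotic choice number for triangle free graphs*, manuscript (1996).
15. J. H. Kim, *The Ramsey number R(3,t) has order of magnitude t²/log t*, Random Structures Algorithms 7 (1995).
16. C. T. Li, A. El Gamal, *Strong functional representation lemma and applications to coding theorems*, IEEE Trans. Inform. Theory 64 (2018).
17. A. Martinsson, R. Steiner, *Local Shearer bound*, arXiv:2501.00567.
18. K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986).
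19. M. Molloy, *The list chromatic number of graphs with small clique number*, J. Combin. Theory Ser. B 134 (2019).
20. OpenAI, *Correspondence coloring graphs with a forbidden clique*, preprint (2026), github.com/openai/math.
21. M. Rosenfeld, *Another approach to non-repetitive colorings of graphs of bounded degree*, Electron. J. Combin. 27 (2020).
22. J. B. Shearer, *A note on the independence number of triangle-free graphs*, Discrete Math. 46 (1983).
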